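\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}

\title{Global existence, boundary vacuum and implosion for the 3D spherically symmetric compressible Navier--Stokes equations with superlinear BD viscosity}
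\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions of the compressible Navier--Stokes equations in a three-dimensional ball, with pressure $\rho^\gamma$ and viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$. Huang and Li proved that large solutions are global if the initial effective velocity is nonnegative on the boundary, provided $1<\alpha<11.7$ and $2\alpha-1\le\gamma<3\alpha-1$. We prove this for every $\alpha>1$ and $\alpha<\gamma\le6\alpha-3$, up to and including the energy-critical exponent. In this range the condition is also necessary: every initial density that violates it develops boundary vacuum under a suitable initial velocity. We then show that the criterion does not extend to all $\gamma>\alpha$. For every $\alpha\ge1$ and all sufficiently large $\gamma$, we construct a smooth self-similar implosion in which viscosity is of leading order. From it we obtain smooth positive data in the ball that satisfy the sign condition and whose density becomes infinite at the center in finite time.
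\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the isentropic system
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
&\rho_t+\divg(\rho\bu)=0,\\
&(\rho\bu)_t+\divg(\rho\bu\otimes\bu)+\nabla\rho^\gamma
=\divg(\rho^\alpha\mathbb D\bu)+(\alpha-1)\nabla(\rho^\alpha\divg\bu)
\end{aligned}\right.
\end{equation}
in $B_R\subset\R^3$, with $\bu=0$ on $\partial B_R$. Here $\mathbb D\bu$ is the symmetric gradient. All solutions are radial: $\rho=\rho(t,r)$ and $\bu=u(t,r)x/r$. The viscosities satisfy the relation of Bresch and Desjardins \cite{BD}, and the associated effective velocity is
\[
v=u+\Phi(\rho)_r,\qquad \Phi'(\rho)=\alpha\rho^{\alpha-2}.
\]
Its boundary trace $v(t,R)$ keeps its initial sign. The initial trace $v_0(R)=\alpha\rho_0(R)^{\alpha-2}\rho_0'(R)$ depends on the density alone.

For $\alpha\le1$, global classical solutions with large radial data were obtained in various ranges by Huang--Meng--Zhang \cite{HMZ}, Chen--Zhang--Zhu \cite{CZZ1,CZZ2}, Lei \cite{Lei} and Lei--Liang \cite{LL}, among others. For $\alpha>1$ vacuum can form. Huang and Li \cite{HL}, building on the one-dimensional work of Burtea--Haspot \cite{BH}, showed that it does not form if $\gamma>\alpha$, $v_0(R)\ge0$ and the density stays bounded. They deduced global existence for
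\begin{equation}\label{eq:old}
1<\alpha<11.7,\qquad 2\alpha-1\le\gamma<3\alpha-1,
\end{equation}
and in the same range they constructed one family of data with $v_0(R)<0$ that develops boundary vacuum. Their later paper \cite{HL2} treats far-field vacuum, again under \eqref{eq:old}.

The restriction \eqref{eq:old} comes from the upper bound for the density. The widest range known to us for that bound is due to Lei--Liang \cite{LL}. They construct weak solutions with bounded density for $\alpha<7+2\sqrt{10}$ and $\gamma\le6\alpha-3+\eta$, where $\eta>0$ depends on the data. These arguments estimate $\int\rho|\bu|^p$ for some $p>3$, and the viscous form in that estimate is pointwise coercive only if $\alpha<7+2\sqrt{10}$.

The exponent $6\alpha-3$ is explained by scaling. Put
\begin{equation}\label{eq:kbeta}
k=\frac1{\gamma-\alpha},\qquad \beta=\frac{1-(\alpha-1)k}{2}.
\end{equation}
The map $(\rho,\bu)\mapsto(c^k\rho,c^{1-\beta}\bu)(ct,c^\beta x)$ preserves the equations and multiplies the energy by $c^{k(6\alpha-3-\gamma)/2}$. The problem is therefore energy-supercritical for $\gamma>6\alpha-3$.

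It is natural to ask whether $v_0(R)\ge0$ gives global existence in the whole range $\gamma>\alpha>1$ of the conditional theorem in \cite{HL}. Known singularities do not suggest otherwise. The implosions of Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} and Buckmaster--Cao-Labora--G\'omez-Serrano \cite{BCG} have constant viscosity, and those of Chen--Liu--Zhu \cite{CLZ} require $\alpha<1/2$. All of them perturb an inviscid profile.

We show that the answer is yes for $\gamma\le6\alpha-3$, for every $\alpha>1$, and no for large $\gamma$. Our singularity is modelled on the collapse of a cavity in a liquid, studied by Rayleigh \cite{Ray} and Hunter \cite{Hun}. For large $\gamma$ the fluid is nearly incompressible, and the role of the cavity is played by a core of slightly lower density. The profile solves the full viscous equations. To our knowledge, it gives the first implosion from smooth positive data with $\alpha\ge1$.

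Sections 2 and 3 contain the statements and the preliminaries. Section 4 proves global existence, and Section 5 treats a negative boundary trace. The self-similar profile is constructed in Section 6 and placed in the ball in Section 7.

\section{Main results}

We call radial data \emph{admissible} if $\rho_0\in H^3(B_R)$, $\min\rho_0>0$, $\bu_0\in H^3\cap H^1_0$, both are smooth near the origin, and the value of $\bu_t$ at $t=0$ computed from \eqref{eq:NS} lies in $H^1_0$. This is the setting of \cite{HL}, including its convention of smoothness at the center. We write $T^*$ for the lifespan of the positive classical solution.

\begin{theorem}[Global solutions for nonnegative boundary trace]\label{thm:global}
Let $\alpha>1$ and $\alpha<\gamma\le6\alpha-3$. For all admissible data with $v_0(R)\ge0$ we have $T^*=\infty$, and $\rho$ is bounded above and away from zero on bounded time intervals.

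The same holds for $6\alpha-3<\gamma\le6\alpha-3+\eta_*$, where $\eta_*>0$ depends only on $\alpha$, $R$ and an upper bound $K_0$ for $\|\rho_0\|_\infty+\|u_0\|_\infty+\|v_0\|_\infty$.
\end{theorem}

\begin{remark}
For $\alpha<7+2\sqrt{10}$, this is what one would expect from combining the estimates of \cite{LL} with \cite{HL}, and the idea of a data-dependent margin is from \cite{LL}. The new point is that $\alpha$ is arbitrary. Our upper bound for the density uses no moment of $u$ beyond the energy.
\end{remark}

\begin{theorem}[Boundary vacuum for every density with negative trace]\label{thm:vacuum}
Let $\gamma>\alpha>1$, and let $(\rho_0,\bu_0)$ be admissible with $v_0(R)<0$. There is $K>0$ such that for every large $\Lambda$ one can find a radial $\chi\in C_c^\infty(B_R;[0,1])$ with the following property. The solution with data $(\rho_0,\bu_0-\Lambda\chi x)$ has $T^*\le K\Lambda^{-2}$, and as $t\uparrow T^*$ its density converges uniformly to a function whose zero set is $\partial B_R$.
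\end{theorem}

\begin{corollary}[Exact criterion]\label{cor:iff}
Let $\alpha>1$ and $\alpha<\gamma\le6\alpha-3$. Let $\rho_0\in H^3(B_R)$ be radial, smooth near the origin, and have positive minimum. The solution is global for every $\bu_0$ such that $(\rho_0,\bu_0)$ is admissible if and only if $\rho_0'(R)\ge0$.
\end{corollary}

The last theorem shows that some upper restriction on $\gamma$ is necessary, for each $\alpha$.

\begin{theorem}[Implosion for large adiabatic exponent]\label{thm:implosion}
For every $\alpha\ge1$ there is $\gamma_0(\alpha)<\infty$ such that the following holds for all $\gamma\ge\gamma_0(\alpha)$ and $R>0$. There are smooth radial data with $\min\rho_0>0$, with $\rho_0$ constant and $\bu_0=0$ near $\partial B_R$, for which $T^*<\infty$ and
\[
C^{-1}\le\bigl(T^*-t+r^{1/\beta}\bigr)^{k}\rho(t,r)\le C
\qquad(0\le t<T^*,\ 0\le r\le R).
\]
In particular $v_0(R)=0$, no vacuum forms, and $\rho(t,0)\to\infty$. As $t\uparrow T^*$, the function $(T^*-t)^k\rho(t,(T^*-t)^\beta y)$ converges locally uniformly to the density profile of a smooth self-similar solution of \eqref{eq:NS} in $\R^3$.
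\end{theorem}

\paragraph{Plan of the proofs.}
\begin{enumerate}
\item[(i)] For Theorem \ref{thm:global}, we view $\rho$ as the solution of a porous medium equation with drift $\bv$. A De Giorgi iteration bounds $\rho$ by a norm of $v$, and that norm is controlled by the energy dissipation.
\item[(ii)] For Theorem \ref{thm:vacuum}, we compare the volume between a particle and the wall with a subsolution whose slope at the wall becomes infinite.
\item[(iii)] For Theorem \ref{thm:implosion}, the profile is found by shooting in the central density. We then remove finitely many unstable directions by a Brouwer argument. This last strategy is that of \cite{MRRS,BCG}; here it is carried out in the supremum norm.
\end{enumerate}

\begin{remark}[What remains open]
The number $\gamma_0(\alpha)$ is not explicit. We do not decide the range between Theorems \ref{thm:global} and \ref{thm:implosion}, or the range $\gamma\le\alpha$. We do not claim that the implosion is stable.
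\end{remark}

\section{Preliminaries}

\subsection{Mass coordinates and effective variables}

Let $m=\int_0^r\rho s^2\dd s$ and $\delta=\int_r^R\rho s^2\dd s$. Both are constant along particle paths, so $D_t=\partial_t+u\partial_r$ is differentiation at fixed $m$ or $\delta$. We write $L^p_m$ for the Lebesgue space of the measure $\dd m=\rho r^2\dd r$. Put $\bv=vx/r$ and $F=F(\rho)=\frac\gamma\alpha\rho^{\gamma-\alpha}$. For positive radial solutions, the equations \eqref{eq:NS} are equivalent to
\begin{equation}\label{eq:eff}
\rho_t+\divg(\rho\bv)=\Delta\rho^\alpha,\qquad D_tv=F(u-v).
\end{equation}
The momentum equation can also be written as
\begin{equation}\label{eq:u}
D_tu=\alpha\rho^{\alpha-1}\Bigl(u_{rr}+\frac{2u_r}r-\frac{2u}{r^2}\Bigr)
+(v-u)\Bigl(\alpha u_r+2(\alpha-1)\frac ur-F\Bigr).
\end{equation}
As in \cite{HL}, set $\U=u/r$ and $\V=v/r$. With $\Delta_5=\partial_r^2+\frac4r\partial_r$, the radial Laplacian of $\R^5$, we have
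\begin{equation}\label{eq:UV}
\begin{aligned}
D_t\U&=\alpha\rho^{\alpha-1}\Delta_5\U+(\V-\U)\bigl(\alpha r\U_r+(3\alpha-2)\U-F\bigr)-\U^2,\\
D_t\V&=-\U\V+F(\U-\V).
\end{aligned}
\end{equation}

\subsection{Local theory and lower bounds for the density}

\begin{proposition}\label{prop:local}
Let $\gamma>\alpha\ge1$. Admissible data generate a unique maximal positive solution, with $(\rho,\bu)\in C([0,T^*);H^3)$ and $\bu\in L^2_{\rm loc}([0,T^*);H^4)$, which is smooth near the center. If $T^*<\infty$, then
\begin{equation}\label{eq:cont}
\sup_{t<T^*}\bigl(\|\rho\|_\infty+\|\rho^{-1}\|_\infty+\|\bu\|_{L^4}+\|\nabla\rho\|_{L^4}\bigr)=\infty.
\end{equation}
If the data are smooth, with $\rho_0$ constant and $\bu_0=0$ near $\partial B_R$, the solution is smooth on the closed ball. On smooth finite-dimensional families of such data, $T^*$ is lower semicontinuous and the solution depends continuously on the data in $C^2$.
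\end{proposition}

This is the standard theory away from vacuum; see \cite[Proposition 3.3]{HL}. The criterion \eqref{eq:cont} is Step 6 in the proof of \cite[Proposition 4.1]{HL}, which follows \cite[Propositions 3.15--3.19]{HMZ}. That argument starts from the energy inequality and a bound for the quantities in \eqref{eq:cont}. It uses nothing about the exponents except $\alpha\ge1$.

\begin{proposition}[{\cite[Theorems 2.1 and 2.5]{HL}}]\label{prop:HL}
Let $\gamma>\alpha>1$. Suppose that $T^*<\infty$ and that $\rho$ is bounded on $[0,T^*)\times B_R$. Then $\rho$ is bounded away from zero on $[0,T^*)\times B_{R'}$ for every $R'<R$. If $v_0(R)\ge0$, the same is true for $R'=R$.
\end{proposition}

\section{A priori estimates and global existence}

In this section $\gamma>\alpha>1$. Unless stated otherwise, constants depend only on $\alpha$, $R$, $K_0$ and an upper bound for $\gamma$.

\subsection{Consequences of the two energies}

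\begin{lemma}\label{lem:basic}
Put $f=\rho^{\alpha-1/2}$ and $\cD(t)=\int_0^R\rho^\alpha(r^2u_r^2+u^2)\dd r$. Then $\int_0^{T^*}\cD\dd t\le C$, and for $t<T^*$,
\begin{gather}
\int_0^R(f^2+r^2f_r^2+r^2f^6)\dd r+\sup_r\,rf^2\le C,\label{eq:f}\\
\|v(t)\|_{L^4_m}^2\le C+C\int_0^t\|\rho^{\gamma-3\alpha+1}\|_\infty\,\cD\dd s.\label{eq:v4}
\end{gather}
\end{lemma}

\begin{proof}
The energy and BD identities are
\begin{align*}
\frac{\dd}{\dd t}\int\Bigl(\frac{\rho u^2}2+\frac{\rho^\gamma}{\gamma-1}\Bigr)r^2\dd r
&=-\int\rho^\alpha\bigl(r^2u_r^2+2u^2+(\alpha-1)(ru_r+2u)^2\bigr)\dd r,\\
\frac{\dd}{\dd t}\int\Bigl(\frac{\rho v^2}2+\frac{\rho^\gamma}{\gamma-1}\Bigr)r^2\dd r
&=-\int\rho F(v-u)^2r^2\dd r.
\end{align*}
They bound $\int\cD\dd t$ and $\|\nabla f\|_{L^2}^2=c\int\rho(v-u)^2\dd x$. By conservation of mass, $f\le C$ on half of the ball, so $\|f\|_{H^1}\le C$. The Hardy and Sobolev inequalities and the identity $(rf^2)_r=f^2+2rff_r$ give \eqref{eq:f}.

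Next, the function $g=\rho^{(3\alpha-1)/2}ru$ vanishes at $r=0$, and
\[
g_r=\rho^{\alpha/2}\Bigl(f(ru_r+u)+\frac{3\alpha-1}{2\alpha-1}\,rf_ru\Bigr).
\]
Hence $\sup g^2\le C\cD$ by \eqref{eq:f} and the Cauchy--Schwarz inequality. It follows that
\[
\|Fu^2\|_{L^2_m}^2=\frac{\gamma^2}{\alpha^2}\int_0^R\rho^{2(\gamma-3\alpha+1)}g^2\rho^\alpha u^2\dd r
\le C\|\rho^{\gamma-3\alpha+1}\|_\infty^2\cD^2.
\]
By \eqref{eq:eff}, $D_tv^2\le Fu^2/2$. Integrating along particle paths and applying Minkowski's inequality in $L^2_m$ gives \eqref{eq:v4}.
\end{proof}

\begin{lemma}\label{lem:cont}
If $T^*<\infty$, then $\rho$ or $1/\rho$ is unbounded on $[0,T^*)\times B_R$.
\end{lemma}

\begin{proof}
Suppose that both are bounded, and let constants depend on the solution. By \eqref{eq:v4}, $\rho\bv\in L^\infty_tL^4_x$. The interior De Giorgi--Nash estimate \cite[Chapter III, Theorem 10.1]{LSU}, applied to the first equation in \eqref{eq:eff}, gives $\theta\in(0,1)$ with
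\[
|\rho^\alpha(t,r)-\rho^\alpha(t,0)|\le Cr^\theta\qquad(T^*/2\le t<T^*).
\]
Testing the momentum equation with $|\bu|^2\bu$ yields
\begin{multline*}
\frac14\frac{\dd}{\dd t}\int\rho u^4r^2\dd r+\int\rho^\alpha\bigl(3\alpha r^2u^2u_r^2+(4\alpha-2)u^4+8(\alpha-1)ru^3u_r\bigr)\dd r\\
=\int\rho^\gamma(3r^2u^2u_r+2ru^3)\dd r.
\end{multline*}
In the cross term replace $\rho^\alpha$ by $\rho^\alpha(t,0)$, and use $8\int ru^3u_r\dd r=-2\int u^4\dd r$. Since $4\alpha-2-2(\alpha-1)=2\alpha$, the viscous integral is at least
\[
c\int(r^2u^2u_r^2+u^4)\dd r-C\int r^\theta u^4\dd r.
\]
We have $r^\theta\le\varepsilon+C_\varepsilon r^2$ for every $\varepsilon>0$, and the pressure terms are absorbed by Young's inequality. Gronwall's inequality then bounds $\|\bu\|_{L^4}$. Since $\nabla\Phi(\rho)=\bv-\bu$, the norm $\|\nabla\rho\|_{L^4}$ is bounded too. This contradicts \eqref{eq:cont}.
\end{proof}

\subsection{The upper bound for the density}

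For $t<T^*$, let $\rho^*(t)$ be the larger of $1$ and the maximum of $\rho$ on $[0,t]\times\overline{B_R}$.

\begin{lemma}\label{lem:DG}
For $p\in\{4,\infty\}$,
\[
\rho^*(t)^{(3\alpha-2)(1-2/p)}\le C\Bigl(1+\sup_{s\le t}\|v(s)\|_{L^p_m}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $H=\rho^*(t)$, let $A$ be the supremum on the right, and put $\ell(h)=\sup_{s\le t}|\{\rho(s)>h\}|$. By \eqref{eq:f}, $\ell(H/2)\le CH^{3-6\alpha}$. We may assume that $H>2\max\{1,\|\rho_0\|_\infty\}$ and $\ell(H/2)\le|B_R|/2$, since otherwise $H\le C$.

For $h\ge H/2$, test \eqref{eq:eff} with $z=(\rho-h)_+$. There is no boundary term, because $\rho\bv-\nabla\rho^\alpha=\rho\bu$. We obtain
\[
\frac{\dd}{\dd s}\|z\|_2^2+cH^{\alpha-1}\|\nabla z\|_2^2
\le CH^{2-\alpha}\int_{\{\rho>h\}}\rho v^2\dd x
\le CH^{2-\alpha}A^2(H\ell(h))^{1-2/p}.
\]
The Sobolev--Poincar\'e inequality gives $\|z\|_2^2\le C\ell(h)^{2/3}\|\nabla z\|_2^2$, and $z=0$ initially. Therefore, for $h'>h$,
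\[
(h'-h)^2\ell(h')\le\sup_{s\le t}\|z\|_2^2\le CA^2H^{4-2\alpha-2/p}\,\ell(h)^{1+\theta},
\qquad\theta=\frac23-\frac2p>0.
\]
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, $\ell(H/2+d)=0$ for $d^2=CA^2H^{4-2\alpha-2/p}\ell(H/2)^\theta$. Hence $d\ge H/2$, that is,
\[
H^2\le CA^2H^{4-2\alpha-2/p-(6\alpha-3)\theta}.
\]
This rearranges to $H^{(6\alpha-4)(1-2/p)}\le CA^2$.
\end{proof}

\begin{proposition}\label{prop:upper}
There is $\eta_*=\eta_*(\alpha,R,K_0)>0$ such that, if $\alpha<\gamma\le6\alpha-3+\eta_*$, then $\rho^*$ is bounded on $[0,\min\{T,T^*\})$ for each finite $T$. No sign condition is needed.
\end{proposition}

\begin{proof}
\emph{Case 1: $\gamma\le3\alpha-1$.} We use a one-sided bound and an integration along paths, in the spirit of \cite[Proposition 5.1]{HL}. Here $F\le C(1+f^2)$, so $rF\le C$ by \eqref{eq:f}. Choose $K_1>K_0$ with $2(\alpha-1)K_1\ge\sup rF$.

Suppose that $u$ reaches $K_1$ for the first time at some point, necessarily with $0<r<R$. By \eqref{eq:eff}, $v\le K_1$ up to that time. At that point $u_r=0$ and $u_{rr}\le0$, so \eqref{eq:u} gives $D_tu<0$, which is impossible. Thus $u\le K_1$.

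Since $D_tr=u$, we get $\int_0^t|u|\dd s\le R+2K_1t$ along every path. Now $D_t|v|\le F|u|$ gives $\|v(t)\|_\infty\le C(1+t)\rho^*(t)^{\gamma-\alpha}$. Lemma \ref{lem:DG} with $p=\infty$ yields
\[
(\rho^*)^{3\alpha-2}\le C(1+t)(\rho^*)^{\gamma-\alpha}.
\]
This bounds $\rho^*$, because $\gamma-\alpha\le2\alpha-1<3\alpha-2$.

\emph{Case 2: $3\alpha-1\le\gamma\le6\alpha-3+\eta_*$, with $\eta_*\le1$.} Put $A(t)=1+\sup_{s\le t}\|v(s)\|_{L^4_m}^2$. Lemma \ref{lem:DG} gives $(\rho^*)^{3\alpha-2}\le CA$. Since $0\le\gamma-3\alpha+1\le3\alpha-2+\eta_*$, estimate \eqref{eq:v4} gives
\[
A(t)\le C+C\int_0^t(\rho^*)^{\eta_*}A\,\cD\dd s.
\]
As long as $(\rho^*)^{\eta_*}\le2$, Gronwall's inequality and $\int\cD\le C$ give $\rho^*\le C_*$. The constant $C_*\ge\rho^*(0)$ is independent of $t$ and $\eta_*$. Choose $\eta_*$ with $C_*^{\eta_*}<2$, and conclude by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
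If $T^*<\infty$, Propositions \ref{prop:upper} and \ref{prop:HL} bound $\rho$ above and away from zero on $[0,T^*)$. This contradicts Lemma \ref{lem:cont}. The bounds on compact time intervals follow from continuity and positivity.
\end{proof}

\section{Negative boundary trace: vacuum at the wall}

Fix the data of Theorem \ref{thm:vacuum}, and put
\[
h_0=\|\rho_0\|_\infty^\alpha,\qquad c_0=\frac{R^4}{64},\qquad
K=1+\frac{8\alpha R^2}{c_0(\alpha-1)}h_0^{1-1/\alpha}.
\]
Choose $\chi$ equal to one on all particles with label $\delta\ge\varepsilon$; the number $\varepsilon$ will be taken small depending on $\Lambda$. The data $(\rho_0,\bu_0-\Lambda\chi x)$ are admissible. We denote their solution by $(\rho,u)$ and its effective velocity by $v$. Constants in this section are independent of $\Lambda$ and $\chi$.

\subsection{Bounds on a short time interval}

\begin{lemma}\label{lem:short}
If $\Lambda$ is large, then for $t<\min\{T^*,K\Lambda^{-2}\}$ we have $\rho\le C$ and $|u|+|v|\le C\Lambda$. Along each particle path, $r$ and $v$ change by at most $C/\Lambda$.
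\end{lemma}

\begin{proof}
Suppose that $\rho\le\rho_1$ up to time $t$, with $\rho_1$ to be chosen, and put $\mathcal N=\|\U\|_\infty+\|\V\|_\infty$. As in \cite[Proposition 6.1]{HL}, the maximum principle in \eqref{eq:UV} gives
\[
D^+\mathcal N\le C(\mathcal N+F(\rho_1))\mathcal N
\]
for the upper Dini derivative. Since $\mathcal N(0)\le3\Lambda$, we have $\mathcal N\le4\Lambda$ up to time $t$ once $\Lambda$ is large in terms of $\rho_1$. Thus $|\nabla\rho^{\alpha-1}|\le4R\Lambda$, and particles move by at most $4RK/\Lambda$.

The mass in $B(x,1/\Lambda)\cap B_R$ therefore comes from a ball of radius $(1+4RK)/\Lambda$. So the mean density on this set is at most a constant independent of $\rho_1$. The gradient bound then gives $\rho(t,x)\le C_1$, with $C_1\ge\|\rho_0\|_\infty$ independent of $\rho_1$. Taking $\rho_1=2C_1$ closes the argument. Finally, $|D_tv|\le C\Lambda$ by \eqref{eq:eff}.
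\end{proof}

\subsection{Comparison with a subsolution}

The integrability of $\delta^{-1/\alpha}$ used below is the finite capacity mechanism of \cite{HL}.

\begin{proof}[Proof of Theorem \ref{thm:vacuum}]
Choose $\delta_1>0$ such that initially $r\ge3R/4$ and $v_0\le v_0(R)/2$ for $\delta\le\delta_1$. Regard $\chi$ as a function of $\delta$, and put $A=|v_0(R)|/(4R^2)$ and $B=\Lambda/(2R)$. For large $\Lambda$, Lemma \ref{lem:short} gives on its time interval
\[
r\ge R/2,\qquad -v/r^2\ge g(\delta):=A+B\chi(\delta)\qquad(0\le\delta\le\delta_1).
\]
The function $\Xi(t,\delta)=(R^3-r^3)/3$ satisfies $\Xi_\delta=1/\rho$ and $\Xi_t=-r^2u$. Since $u=v+r^2(\rho^\alpha)_\delta$,
\begin{equation}\label{eq:Xi}
\Xi_t\ge r^4\bigl(g-(\Xi_\delta^{-\alpha})_\delta\bigr).
\end{equation}

Let $G(\delta)=\frac12\int_0^\delta g$, and for a decreasing function $h(t)>0$ set
\[
\underline\Xi(t,\delta)=\int_0^\delta(h(t)+G(s))^{-1/\alpha}\dd s.
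\]
Then $(\underline\Xi_\delta^{-\alpha})_\delta=g/2$ and $\underline\Xi_t=-\dot h\,I$, where $I=\frac1\alpha\int_0^\delta(h+G)^{-1-1/\alpha}\dd s$. We have $g\ge A$ everywhere and $g\ge B$ for $\delta\ge\varepsilon$. Hence
\[
I\le\frac{2h^{-1/\alpha}}A,\qquad
I\le\varepsilon h^{-1-1/\alpha}+\mathbf 1_{\{\delta>\varepsilon\}}\frac{2h^{-1/\alpha}}B,
\]
and so
\[
\frac Ig\le J(h):=h^{-1/\alpha}\min\Bigl\{\frac2{A^2},\ \frac2{B^2}+\frac{\varepsilon}{Ah}\Bigr\}.
\]
Define $h$ by $\dot h=-c_0/J(h)$ and $h(0)=h_0$, so that $\underline\Xi_t\le c_0g$. The function $h$ vanishes at $T_1=c_0^{-1}\int_0^{h_0}J$. Because $\alpha>1$, dominated convergence gives $T_1\to(K-1)\Lambda^{-2}$ as $\varepsilon\to0$. We take $\varepsilon\le1/\Lambda$ so small that $T_1<K\Lambda^{-2}$.

We have $\underline\Xi\le\Xi$ at $t=0$ and at $\delta=0$. At $\delta=\delta_1$, for large $\Lambda$,
\[
\underline\Xi\le\int_0^{\delta_1}G^{-1/\alpha}\le C(\varepsilon^{1-1/\alpha}+\Lambda^{-1/\alpha})
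<\Xi(0,\delta_1)-C/\Lambda\le\Xi.
\]
Suppose that $\underline\Xi-\Xi$ has a positive maximum on $[0,t_1]\times[0,\delta_1]$, where $t_1<\min\{T_1,T^*\}$. At that point $\underline\Xi_t\ge\Xi_t$, $\underline\Xi_\delta=\Xi_\delta$ and $\underline\Xi_{\delta\delta}\le\Xi_{\delta\delta}$. Thus $(\Xi_\delta^{-\alpha})_\delta\le g/2$, and \eqref{eq:Xi} gives $\Xi_t\ge2c_0g>\underline\Xi_t$. This is a contradiction, so $\underline\Xi\le\Xi$. Comparing slopes at $\delta=0$ gives $\rho(t,R)^\alpha\le h(t)$. Therefore $T^*\le T_1$.

By Lemma \ref{lem:short}, the functions $\rho(t)$ are bounded and equicontinuous, and $\rho_t$ is the divergence of a bounded field. Hence $\rho(t)$ converges uniformly as $t\uparrow T^*$. The limit vanishes somewhere by Lemma \ref{lem:cont}, and it is positive in the open ball by Proposition \ref{prop:HL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
In view of Theorems \ref{thm:global} and \ref{thm:vacuum}, we only need one admissible velocity for each $\rho_0$. By \eqref{eq:u}, we may take any smooth $u_0$ that vanishes near the center and equals $\frac\gamma{2\alpha}\rho_0(R)^{\gamma-\alpha-1}\rho_0'(R)(R-r)^2$ near the wall.
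\end{proof}

\section{Large adiabatic exponent: a self-similar profile}

From now on $\alpha\ge1$ is fixed, and $k,\beta$ are given by \eqref{eq:kbeta}. Put $w(y)=(1+y^2)^{1/(2\beta)}$. The notation $f\simeq g$ means that $f/g$ is bounded above and below by positive constants.

\begin{proposition}\label{prop:profile}
If $\gamma\ge\gamma_0(\alpha)$, then $\beta\ge2/5$, and there are smooth even functions $\bar\cR>0$, $\bar U$, $\bar V$ such that
\begin{equation}\label{eq:ansatz}
\bar\rho=|t|^{-k}\bar\cR(y),\qquad \bar u=\frac r{|t|}\bar U(y),\qquad \bar v=\frac r{|t|}\bar V(y),\qquad y=\frac r{|t|^\beta},
\end{equation}
are the density, velocity and effective velocity of a solution in $(-\infty,0)\times\R^3$. Moreover $|\bar U|\le1/10$, $\bar\cR\simeq w^{-k}$, and for every $j\ge1$,
\[
w|\bar U|+w|\bar V|+|(y\partial_y)^j\log\bar\cR|+w|(y\partial_y)^j\bar U|+w|(y\partial_y)^j\bar V|\le C_j.
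\]
\end{proposition}

\subsection{The profile equations}

Write $\bar U=-ka$, $\bar V=-kb$, $F=F(\bar\cR)$ and $\nu=\alpha\bar\cR^{\alpha-1}/y^2$. Let a prime denote $y\partial_y=\partial_\xi$, where $\xi=\log y+\text{const}$. The continuity equation, the equation for $\V$ and the definition of $v$ become
\begin{equation}\label{eq:ODE}
\begin{gathered}
a'=1-3a+\omega X,\qquad \omega b'=F(a-b)-(1-ka)b,\\
F'=XF,\qquad \nu'=((\alpha-1)kX-2)\nu,\\
\text{where}\qquad X=(a-b)/\nu,\qquad\omega=\beta-ka.
\end{gathered}
\end{equation}
Conversely, a solution with $k,F,\nu>0$ gives a solution \eqref{eq:ansatz}. Indeed, put $\bar\cR=(\alpha F/\gamma)^k$. Then $\nu e^{2\xi}\bar\cR^{1-\alpha}$ is constant, and we choose $y=ce^\xi$ so that $\nu=\alpha\bar\cR^{\alpha-1}/y^2$. Note that $kX$ is the logarithmic slope of the density. The system \eqref{eq:ODE} also makes sense for $k=0$, with $\beta=1/2$.

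Introduce
\[
S=F\nu,\quad Z=a-b=\nu X,\quad Q=S-(1+\alpha k)\omega b,\quad g(a)=(3\beta-1+k)a-2ka^2-\beta.
\]
Direct differentiation gives
\begin{align}
S'&=\bigl((1+(\alpha-1)k)X-2\bigr)S,\label{eq:S}\\
\omega Z'&=(\omega^2-S)X-(1-ka)Z-g(a),\label{eq:Z}\\
\omega\nu X'&=(\omega^2-S-E)X-g(a),\qquad E=k\nu\bigl(a+(\alpha-1)(1+\omega X)\bigr),\label{eq:X}\\
Q'&=-(2+kX)Q+(1+\alpha k)kb(\alpha-2a).\label{eq:Q}
\end{align}

In the variables $(a,b,F,1/\nu)$, the system is analytic near the equilibria
\[
\Bigl(\frac13,\ \frac{F_0}{3-k+3F_0},\ F_0,\ 0\Bigr),\qquad F_0\ge0.
\]
The eigenvalues there are $2$, $0$ and two negative numbers. We follow the one-dimensional unstable manifold, normalized by $\nu\sim e^{-2\xi}$ as $\xi\to-\infty$. This orbit is analytic in $e^{2\xi}$, so it gives functions that are smooth and even in $y$. It depends continuously on $(F_0,k)$, including at $F_0=0$ and $k=0$. It has $X>0$ near $\xi=-\infty$.

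Set $N=1000$. Fix a small $\epsilon>0$ with $\alpha\epsilon\le1/10$. We consider $0\le k\le k_0$, where $\alpha k_0\le\epsilon$ and $k_0$ will be decreased several times. Where $|ka|\le\epsilon$, we have, with absolute implied constants,
\begin{equation}\label{eq:approx}
\omega=\tfrac12+O(\epsilon)\in[\tfrac13,1],\qquad g'(a)=\tfrac12+O(\epsilon),\qquad g(a)=\tfrac{a-1}2+O(\epsilon(1+|a|)).
\end{equation}

\subsection{The first maximum of the density}

For $F_0=k=0$ we have $b=0$, $\nu=e^{-2\xi}$ and $a'=1-3a+\frac12e^{2\xi}a$. Hence $a\ge1/3$ and $a\to\infty$. By continuity there are $\xi_0$, $f_0>0$ and $k_0>0$ such that, for $0\le F_0\le f_0$ and $k\le k_0$, we have $X>0$ and $0<ka+k\le\epsilon/4$ or $k=0$ on $(-\infty,\xi_0]$, and
\[
a\ge N,\qquad 0\le b\le a/4,\qquad\nu\le1/N,\qquad S\le C\qquad\text{at }\xi_0.
\]
Let $[\xi_0,\xi_1)$ be the maximal interval on which $X>0$ and $ka<\epsilon$.

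\begin{lemma}\label{lem:first}
Let $0<F_0\le f_0$. Then $\xi_1<\infty$, and $\nu\le2/N$ and $Q\le C$ on $[\xi_0,\xi_1]$, with $C$ independent of $F_0$ and $k$. Either $ka(\xi_1)=\epsilon$, or
\begin{equation}\label{eq:good}
ka(\xi_1)<\epsilon,\qquad X(\xi_1)=0>X'(\xi_1),\qquad a(\xi_1)\ge\tfrac1{31}\max_{[\xi_0,\xi_1]}a.
\end{equation}
\end{lemma}

\begin{proof}
On $[\xi_0,\xi_1)$ we have $0\le b<a$ and $\nu'\ge-2\nu$, so the orbit cannot escape to infinity at a finite point. Integrating $k\omega X=ka'+3ka-k$ gives
\[
\int_{\xi_0}^\xi kX\le3\epsilon\bigl(1+3(\xi-\xi_0)\bigr).
\]
Since $\alpha\epsilon\le1/10$, the equation for $\nu$ yields $\nu\le2/N$. Also $b(\alpha-2a)\le\alpha^2/8$, so \eqref{eq:Q} gives $Q\le\max\{Q(\xi_0),\alpha\}$.

Assume now that $ka$ does not reach $\epsilon$ on this interval or at its endpoint.

\emph{Step 1.} As long as $b\le a/2$, we have
\[
X\ge Na/4\ge4,\qquad a'\ge a,\qquad S'\ge SX/2,\qquad b'\le3SX\le6S'.
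\]
This cannot last forever. Otherwise $Z\ge a/2\to\infty$ and $S\to\infty$, whereas \eqref{eq:Z} gives $Z'<0$ once $S\ge1$. So there is a first point $\xi_*$ at which $b=a/2$. Put $a_*=a(\xi_*)$. Then $a_*=\max_{[\xi_0,\xi_*]}a\ge N$, and
\[
S(\xi_*)\ge\tfrac16\bigl(b(\xi_*)-b(\xi_0)\bigr)\ge a_*/24.
\]

\emph{Step 2.} On $[\xi_*,\min\{\xi_1,\xi_*+1\})$ we have $S'\ge-2S$ and $a'\ge-3a$. Hence $S\ge2$, $a\ge e^{-3}a_*$ and $g(a)\ge a_*/100$. By \eqref{eq:Z},
\[
Z'\le-X-\frac{a_*}{100}\le-\frac N2Z-\frac{a_*}{100}.
\]
Since $Z(\xi_*)=a_*/2$, the function $Z$ vanishes within a distance $\frac2N\log(25N+1)<1$ of $\xi_*$. That zero is $\xi_1$, and it is simple. On $[\xi_*,\xi_1]$ we have $a'\le X\le-Z'$, so $a\le\frac32a_*$. Since $\frac32e^3<31$, this proves \eqref{eq:good}.
\end{proof}

Call $(F_0,k)$ \emph{good} if \eqref{eq:good} holds. Since the zero of $X$ is simple, the good parameters form an open subset of $(0,f_0]\times[0,k_0]$, on which $\xi_1$ is continuous.

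\subsection{Orbits in a strip}

For good parameters we follow the orbit after $\xi_1$ while $-3<X<0$. In this strip $\nu$ and $S$ decrease at rate at least $2$, and
\begin{equation}\label{eq:strip}
-\tfrac14\le a\le a(\xi_1).
\end{equation}
Indeed $a'\le1-3a$, and $a'>0$ at $a=-1/4$. In particular, \eqref{eq:approx} holds and the orbit exists as long as it is in the strip. It either \emph{exits upward} by reaching $X=0$, or \emph{exits downward} by reaching $X=-3$, or is \emph{trapped}.

\begin{lemma}\label{lem:exit}
Each of the two exits is an open condition on good parameters. At an upward exit, $a<2$.
\end{lemma}

\begin{proof}
It suffices to show that $X'\ne0$ at the exit point.

At an upward exit $X'\ge0$, so $g(a)\le0$ by \eqref{eq:X}, and $a<2$. If $X'=0$, then $g(a)=0$, so $a=1+O(\epsilon)$ and $a'<0$. Then $\omega\nu X''=-g'(a)a'>0$. This is incompatible with $X<0$ just before the exit.

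Suppose that $X=-3$ and $X'=0$. Then $E$, $E'$ and $\omega'$ are $O(\epsilon)$. Equation \eqref{eq:X} gives
\[
3S=\tfrac14+\tfrac a2+O(\epsilon(1+|a|)).
\]
Also $S'\le-5S$ and $a'=-3a-\frac12+O(\epsilon)$. Differentiating \eqref{eq:X}, we find
\[
\omega\nu X''=3S'-g'(a)a'+O(\epsilon)\le-(1+a)+O(\epsilon(1+|a|))<0,
\]
by \eqref{eq:strip} and the smallness of $\epsilon$. This is incompatible with $X>-3$ just before the exit.
\end{proof}

\begin{lemma}\label{lem:trapped}
On a trapped orbit, $F\simeq\nu\simeq e^{-\xi/\beta}$ as $\xi\to\infty$. The functions $a$, $b$, $X+1/\beta$ and all their derivatives are $O(\nu)$.
\end{lemma}

\begin{proof}
We have $\nu,S=O(e^{-2\xi})$ and $(1-ka)/\omega\ge3/2$. The equation for $b$ gives $b=O(e^{-3\xi/2})$, and then $a=b+\nu X=O(e^{-3\xi/2})$. For $W=X+1/\beta$, equation \eqref{eq:X} reads
\begin{equation}\label{eq:W}
\omega\nu W'=\beta^2W+\mathcal E,
\end{equation}
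where $\mathcal E$ is a polynomial in $X,a,\nu,F$, each term of which contains $a$ or $\nu$.

A bounded solution of $\omega\nu W'=\beta^2W+O(e^{-c\xi})$ is $O(e^{-c\xi})$, since otherwise $|W|$ would grow exponentially. Thus $W=O(e^{-3\xi/2})$, and \eqref{eq:ODE} gives $F\simeq\nu\simeq e^{-\xi/\beta}$. Now
\[
b'=-\bigl(1/\beta+O(e^{-3\xi/2})\bigr)b+O(\nu^2).
\]
So $b$ and $a$ are $O(\nu)$, and by \eqref{eq:W} so is $W$.

Suppose that $W,\dots,W^{(j)}$ are $O(\nu)$. By \eqref{eq:ODE} and $a'=\beta W-3a-kaX$, the derivatives of $a,b,F,\nu$ up to order $j+1$ are $O(\nu)$. Differentiating \eqref{eq:W} $j$ times shows that $W^{(j+1)}$ is bounded. One more differentiation gives $\omega\nu W^{(j+2)}=\beta^2W^{(j+1)}+O(\nu)$. Hence $W^{(j+1)}=O(\nu)$, which completes the induction.
\end{proof}

\subsection{The shooting argument}

\begin{lemma}\label{lem:up}
For small $k$, the parameter $(f_0,k)$ is good and its orbit exits upward.
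\end{lemma}

\begin{proof}
By openness it suffices to treat $k=0$, which is good by Lemma \ref{lem:first}. Then $Q'=-2Q$, and $Q\to+\infty$ as $\xi\to-\infty$. Hence $S>b/2$ everywhere. In the strip $b>a$. So at any point of the strip with $X=-1$, equation \eqref{eq:X} would give
\[
\tfrac12\nu X'=S-\tfrac a2+\tfrac14>0.
\]
Thus $X>-1$ while the orbit is in the strip, and there is no downward exit. The orbit is not trapped either, since Lemma \ref{lem:trapped} would give $X\to-2$.
\end{proof}

The next lemma expresses the cavity mechanism: a strong collapse that stays in the strip would force the pressure to become negative.

\begin{lemma}\label{lem:down}
If $k>0$ is small, every good orbit with $\theta:=ka(\xi_1)\ge\epsilon/62$ exits downward.
\end{lemma}

\begin{proof}
Put $L=\log(8/\theta)$ and $\sigma=\xi-\xi_1$. Implied constants in this proof depend only on $\alpha$ and $\epsilon$. Suppose that there is no downward exit. In the strip $|a'+3a|\le3$ and $|b-a|\le3$, so
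\[
ka=\theta e^{-3\sigma}+O(k),\qquad kb=\theta e^{-3\sigma}+O(k).
\]
For small $k$ this gives $a>2$ for $\sigma\le L$. By Lemma \ref{lem:exit}, the orbit stays in the strip up to $\sigma=L$. Equation \eqref{eq:Q} and Lemma \ref{lem:first} give
\[
(kQ)'=-(2+O(k))kQ-2\theta^2e^{-6\sigma}+O(k),\qquad kQ(\xi_1)\le Ck.
\]
Therefore, at $\sigma=L$,
\[
kS=kQ+(1+\alpha k)\omega kb\le-\frac{\theta^2}2(e^{-2L}-e^{-6L})+\theta e^{-3L}+O(k)
\le-\frac{\theta^2}4e^{-2L}+O(k).
\]
The right side is negative for small $k$. This contradicts $S=F\nu>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Fix $k>0$ so small that Lemmas \ref{lem:up} and \ref{lem:down} apply. Let $(f_1,f_0]$ be the maximal interval of good values of $F_0$ ending at $f_0$.

For $F_0=0$ we have $b=0$. As in the proof of Lemma \ref{lem:first}, $a'\ge a$ after $\xi_0$, so $ka$ crosses $\epsilon$ while $X>0$. The same happens for small $F_0$. Hence $f_1>0$.

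By openness $f_1$ is not good, so its orbit has $ka(\xi_1)=\epsilon$. For $F_0$ slightly larger than $f_1$, the function $ka$ therefore exceeds $\epsilon/2$ before the first zero of $X$. By \eqref{eq:good} and Lemma \ref{lem:down}, such an orbit exits downward. The orbit with $F_0=f_0$ exits upward.

The two exit sets are disjoint, nonempty and open in the interval $(f_1,f_0]$. Hence some orbit is trapped. It has $|ka|\le\epsilon\le1/10$, and Lemma \ref{lem:trapped} gives the remaining bounds.
\end{proof}

\section{Implosion in the ball}

We fix $\gamma\ge\gamma_0(\alpha)$ and $R$, and let constants depend on them and on the profile. The singular time is placed at $t=0$.

\subsection{Perturbation equations}

For a solution defined at negative times, put
\[
s=-\log|t|,\quad y=re^{\beta s},\quad \cR=|t|^k\rho,\quad U=|t|\U,\quad V=|t|\V,\quad d=\alpha\cR^{\alpha-1},\quad F=F(\cR).
\]
The domain is $y\le Y(s):=Re^{\beta s}$. Functions of $y$ are regarded as radial functions on $\R^5$. Define
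\begin{align*}
\cP_1&=\partial_s-d\Delta_5+\bigl(\beta+U-\alpha(V-U)\bigr)y\partial_y+1,\\
\cP_2&=\partial_s+(\beta+U)y\partial_y+1+U+F,
\end{align*}
and $G(U,V,F)=(V-U)((3\alpha-2)U-F)-U^2$. Then \eqref{eq:UV}, the continuity equation at the center, and the definition of $v$ give
\begin{equation}\label{eq:sim}
\begin{gathered}
\cP_1U=G(U,V,F),\qquad\cP_2V=FU,\\
\partial_s\log\cR(s,0)=-k-3U(s,0),\qquad\Phi(\cR)_y=y(V-U).
\end{gathered}
\end{equation}

Take a smooth cutoff $\zeta(r)\in[0,1]$, equal to $1$ for $r\le R/3$ and to $0$ for $r\ge2R/3$. Set
\[
\tilde\rho=\zeta\bar\rho+1-\zeta,\qquad\tilde u=\zeta\bar u,\qquad\tilde v=\tilde u+\Phi(\tilde\rho)_r.
\]
By Proposition \ref{prop:profile}, $\bar\rho^{\pm1}$, $\bar u$ and their spatial derivatives are bounded on $R/3\le r\le R$ up to $t=0$. By the equations, so are their time derivatives. Hence the rescaled functions $\tilde\cR,\tilde U,\tilde V$ satisfy the last two equations in \eqref{eq:sim} exactly. They satisfy the first two up to errors $e_1,e_2=O(e^{-2s})$, supported in $y\ge Y/3$, where $w\simeq e^s$. Moreover,
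\[
|\tilde U|+|\tilde V|+|y\tilde U_y|+|y\tilde V_y|+(1+y^2)|\Delta_5\tilde U|+\tilde F\le\frac Cw,\qquad\tilde d\simeq\frac{1+y^2}w.
\]

We consider smooth solutions with $v_0(R)=0$, so that $u=v=0$ at the wall. The \emph{perturbation} is $\phi=(\phi_0,\phi_1,\phi_2)$, where
\[
\phi_0=\Phi(\cR(s,0))-\Phi(\bar\cR(0)),\qquad\phi_1=U-\tilde U,\qquad\phi_2=V-\tilde V.
\]
We extend $\phi_1,\phi_2$ by zero for $y>Y$. Then $\phi(s)$ lies in $\cX=\R\times C_0\times C_0$, where $C_0$ is the space of continuous radial functions vanishing at infinity. We give $\cX$ the maximum norm $\|\cdot\|$. The density is recovered from
\begin{equation}\label{eq:Theta}
\Phi(\cR)-\Phi(\tilde\cR)=\Theta[\phi]:=\phi_0+\int_0^y(\phi_2-\phi_1)\,z\dd z.
\end{equation}
In particular $d-\tilde d=(\alpha-1)\Theta$. Subtracting the equations gives
\begin{equation}\label{eq:pert}
\begin{aligned}
\dot\phi_0+\phi_0&=f_0:=\phi_0-3d(s,0)\phi_1(s,0),\\
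\cP_1\phi_1&=f_1:=(\alpha-1)\Theta\Delta_5\tilde U-\bigl((1+\alpha)\phi_1-\alpha\phi_2\bigr)y\tilde U_y\\
&\hspace{5em}+G(U,V,F)-G(\tilde U,\tilde V,\tilde F)-e_1,\\
\cP_2\phi_2&=f_2:=(F-\tilde V-y\tilde V_y)\phi_1+(F-\tilde F)(\tilde U-\tilde V)-e_2.
\end{aligned}
\end{equation}
The operators $\cP_i$ here have the coefficients of the true solution.

The \emph{linearized system} is obtained by evaluating the coefficients at the profile, dropping $e_1,e_2$, and keeping only the linear part $\cB\phi$ of $f=(f_0,f_1,f_2)$. In it, $F-\tilde F$ is replaced by $\bar F\Theta/(k\bar d)$. Since $|\Theta|\le(1+y^2)\|\phi\|$, we have
\[
|(\cB\phi)_0|+w|(\cB\phi)_1|+w|(\cB\phi)_2|\le C\|\phi\|.
\]
The left sides of the linearized system define a strongly continuous contraction semigroup on $\cX$. Its second component is that of a diffusion with Lipschitz coefficients, and its third is given by characteristics. Since $\cB$ is bounded, the linearized system generates a strongly continuous semigroup $\cT(s)$ on $\cX$.

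For $\kappa\in(1/4,1/2)$, to be fixed below, put
\[
[\phi](s)=e^{\kappa s}\Bigl(|\phi_0|+\sup_yw^{1-\kappa}(|\phi_1|+|\phi_2|)\Bigr).
\]
Suppose that $[\phi]\le\eta\le\eta_0$, with $\eta_0$ small and $s$ large. Since $1-\kappa<2\beta$, formula \eqref{eq:Theta} gives $|\Theta|\le C\eta e^{-\kappa s}(1+y^2)w^{\kappa-1}$. Since $w\le Ce^s$ on the domain, we obtain
\begin{equation}\label{eq:small}
\begin{gathered}
|\log(\cR/\tilde\cR)|\le C\eta(e^{-s}w)^\kappa\le C\eta,\qquad|\phi_1|+|\phi_2|+|F-\tilde F|\le C\eta/w,\\
1+U+F\ge3/4,\qquad\beta+U>0.
\end{gathered}
\end{equation}
We also have $|F-\tilde F|\le C\tilde F|\Theta|/\tilde d\le C\|\phi\|$, and $G$ is a quadratic form. Hence
\begin{equation}\label{eq:forcing}
|f_0|+w|f_1|+w|f_2|\le C(\|\phi\|+e^{-s}),\qquad
|f-\cB\phi|\le C\eta\|\phi\|\quad\text{for }y\le Y/3.
\end{equation}
The maximum principle and Gronwall's inequality now give, as long as $[\phi]\le\eta_0$,
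\begin{equation}\label{eq:growth}
\|\phi(s+\sigma)\|\le Ce^{C\sigma}\bigl(\|\phi(s)\|+e^{-s}\bigr)\qquad(\sigma\ge0).
\end{equation}

\subsection{Comparison with the linear flow}

\begin{lemma}\label{lem:compact}
Fix $L>0$. Let $\psi^n(\sigma)$, $0\le\sigma\le L$, be a sequence of one of the following kinds:
\begin{enumerate}
\item[(a)] $\psi^n(\sigma)=\cT(\sigma)\psi^n(0)$, with $\|\psi^n(0)\|\le1$;
\item[(b)] $\psi^n(\sigma)=\phi^n(s_n+\sigma)/N_n$, where $N_n=\|\phi^n(s_n)\|+e^{-s_n}$, $s_n\to\infty$, and $\phi^n$ are perturbations with $\sup_{[s_n,s_n+L]}[\phi^n]\to0$.
\end{enumerate}
Suppose that $\psi^n(0)$ converges weak-$*$ in $\R\times L^\infty\times L^\infty$. Then there is a bounded triple $\Psi$, determined by $L$ and this limit alone, such that
\[
\limsup_n\|\psi^n(L)-\Psi\|\le2e^{-3L/4}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: local convergence.} By \eqref{eq:growth} and \eqref{eq:forcing}, or their linear versions, $\|\psi^n\|\le C_L$. The right sides $f^n_i$ of the normalized equations satisfy $|f_i^n|\le C_L/w$ for $i=1,2$. In case (b), the coefficients of $\cP_1,\cP_2$ converge locally uniformly to those at the profile. By \eqref{eq:Theta}, so does $\partial_yd$. Also $f^n-\cB\psi^n\to0$ locally uniformly.

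Write the equation for $\psi_1^n$ in divergence form. The local energy inequality bounds $\nabla\psi_1^n$ in $L^2_{\rm loc}([0,L]\times\R^5)$, and the De Giorgi--Nash estimate gives local equicontinuity for $\sigma>0$. In case (b) we have $N_n\to0$, so the perturbation $N_n\psi_1^n$ of the transport coefficient tends to zero in $L^2_\sigma H^1_{\rm loc}$. In both cases $\partial_\sigma\psi_2^n$ is thus bounded in $L^2_\sigma H^{-1}_{\rm loc}$.

Along a subsequence, therefore, $\psi_0^n\to\psi_0$ uniformly, $\psi_1^n\to\psi_1$ locally uniformly for $\sigma>0$, and $\psi_2^n(\sigma)\to\psi_2(\sigma)$ weak-$*$ for each $\sigma$. Consequently $\Theta[\psi^n(\sigma)]\to\Theta[\psi(\sigma)]$ locally uniformly in $y$. These bounds allow us to pass to the limit in the weak formulation, including the initial time. So $\psi$ is a bounded weak solution of the linearized system with the limiting initial value.

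Such a solution is unique. Indeed, if $\psi$ is the difference of two of them, the maximum principle and integration along characteristics give $\|\psi(\sigma)\|\le C\int_0^\sigma\|\psi\|$. Hence the whole sequence converges.

\emph{Step 2: uniform estimates.} Put $\Psi_0=\psi_0(L)$ and $\Psi_1=\psi_1(L)$. The coefficients $d$, $U$ and $V$ are bounded, so $e^{-\sigma}+C_Le^{C\sigma}/w$ is a barrier for $\pm\psi_1^n$. Together with local uniform convergence, this gives $\limsup\|\psi_1^n(L)-\Psi_1\|_\infty\le2e^{-L}$.

Along characteristics, $\psi_2^n(L)$ is the sum of the transported initial value and a Duhamel integral of $f_2^n$. The first term is at most $e^{-3L/4}$, since $1+U+F\ge3/4$. The second is at most $C_L/w$, since $y$ changes by a bounded factor along characteristics.

The Duhamel term also converges locally uniformly. Indeed, the characteristics converge locally uniformly, because the limiting vector field is Lipschitz. Moreover, $(\cB\psi^n)_2$ involves only $\psi_1^n$ and $\Theta[\psi^n]$, which converge locally uniformly for each $\sigma>0$. So the Duhamel term converges uniformly, to a limit $\Psi_2$ determined by $\psi$.
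\end{proof}

We draw two consequences. First, by case (a), any sequence in the image of the unit ball under $\cT(L)$ has two terms at distance less than $5e^{-3L/4}$. This image is therefore covered by finitely many balls of that radius. By Nussbaum's formula \cite{Nus}, the essential spectral radius of $\cT(1)$ is at most $e^{-3/4}$. Thus the spectrum outside the disc of radius $e^{-3/4}$ consists of isolated eigenvalues of finite algebraic multiplicity.

We now fix $\kappa\in(1/4,1/2)$ so that the circle of radius $e^{-\kappa}$ does not meet the spectrum. Let $P$ be the Riesz projection onto the part outside this circle; it is real and has finite rank. For every large integer $L$, the operator $\cG=e^{\kappa L}\cT(L)$ and its restriction $\cG_u$ to $P\cX$ satisfy
\begin{equation}\label{eq:dich}
\|\cG(1-P)\|\le\tfrac12,\qquad\|\cG_u^{-1}P\|\le\tfrac12.
\end{equation}

Second, for each $L$ there is $\eta_L\in(0,\eta_0]$ such that, if $s\ge1/\eta_L$ and $[\phi]\le\eta_L$ on $[s,s+L]$, then
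\begin{equation}\label{eq:step}
\|\phi(s+L)-\cT(L)\phi(s)\|\le5e^{-3L/4}\bigl(\|\phi(s)\|+e^{-s}\bigr).
\end{equation}
Otherwise we would have a sequence of kind (b) violating this bound, and we may assume that its initial values converge weak-$*$. Applying Lemma \ref{lem:compact} to it and to the linear solutions with the same initial values gives a contradiction.

\subsection{Choice of the initial data}

By density, there is a finite-dimensional space $\cX_0\subset\R\times C_c^\infty\times C_c^\infty$ of radial triples that $P$ maps bijectively onto $P\cX$. Let $\iota:P\cX\to\cX_0$ be the inverse map. Fix an integer $L$ for which \eqref{eq:dich} holds and $\theta:=15e^{-L/4}$ satisfies
\begin{equation}\label{eq:theta}
(\|\iota\|+\|1-P\|+2)\,\theta\le1.
\end{equation}
For large $s_0$, put $\varepsilon=e^{-s_0/2}$ and $s_j=s_0+jL$.

Given $z\in P\cX$ with $\|z\|\le\theta\varepsilon$, prescribe $\phi(s_0)=e^{-\kappa s_0}\iota z$. Then $[\phi](s_0)\le C\varepsilon$, so \eqref{eq:Theta} defines a smooth positive initial density. Near the wall this density is constant and the velocity vanishes. Let $\phi$ be the perturbation of the resulting solution, and write $x_j=e^{\kappa s_j}\phi(s_j)$ whenever this is defined.

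\begin{lemma}\label{lem:boot}
Let $s_0$ be large. If $\|x_i\|\le2\varepsilon$ for $0\le i\le j$, then the solution exists beyond $s_{j+1}$, and $[\phi]\le C_L\varepsilon$ on $[s_0,s_{j+1}]$. The constant $C_L$ is independent of $j$ and $s_0$.
\end{lemma}

\begin{proof}
Consider the maximal subinterval of $[s_0,s_{j+1}]$, starting at $s_0$, on which the solution exists and $[\phi]\le\eta_0$. There $e^{-s}\le\varepsilon e^{-\kappa s}$. So \eqref{eq:growth} and \eqref{eq:forcing} give
\[
\|\phi(s)\|\le C_L\varepsilon e^{-\kappa s},\qquad|f_1|+|f_2|\le C_L\varepsilon e^{-\kappa s}/w.
\]
We have $\beta yw_y/w=1-w^{-2\beta}$ and $|U|+|V|+F+d/(1+y^2)\le C/w$. Hence, for $i=1,2$ and fixed $q$,
\[
\cP_i(e^{-\kappa s}w^q)=e^{-\kappa s}w^q\bigl(q+1-\kappa+O(w^{-2\beta})\bigr).
\]
Since $\kappa<2\beta$, the positive function $h=e^{-\kappa s}(2w^{\kappa-1}-w^{-1})$ satisfies
\[
\cP_ih\ge\frac\kappa2\,\frac{e^{-\kappa s}}w\qquad\text{for }y\ge y_1,
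\]
with a fixed large $y_1$. Compare $\pm\phi_i$ with $C_L'\varepsilon h$ on $y_1\le y\le Y(s)$. The inequality holds initially, at the wall, and at $y=y_1$ by the bound for $\|\phi\|$. It follows that $[\phi]\le C_L\varepsilon$ after enlarging $C_L$. For large $s_0$ this is less than $\eta_0$.

By \eqref{eq:small}, the functions $\rho^{\pm1}$, $u$, $v$ and $\nabla\rho$ are bounded on this interval. The criterion \eqref{eq:cont} and continuity finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:implosion}]
Take $s_0\ge1/\eta_L$ so large that Lemma \ref{lem:boot} applies and $C_L\varepsilon\le\eta_L$. If $\|x_i\|\le2\varepsilon$ for all $i\le j$, then \eqref{eq:step} and $\kappa<1/2$ give
\[
x_{j+1}=\cG x_j+n_j,\qquad\|n_j\|\le5e^{-L/4}(\|x_j\|+\varepsilon)\le\theta\varepsilon.
\]
Let $\varphi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. Put
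\[
\hat n_j(z)=n_j\prod_{i\le j}\varphi(\|x_i\|/\varepsilon),
\]
understood as zero once one of the factors vanishes. By Lemma \ref{lem:boot}, Proposition \ref{prop:local} and induction on $j$, each $\hat n_j$ is defined and continuous on the ball $\|z\|\le\theta\varepsilon$ of $P\cX$. By \eqref{eq:dich}, the map
\[
z\longmapsto-\sum_{j\ge0}\cG_u^{-j-1}P\hat n_j(z)
\]
is continuous and sends this finite-dimensional ball into itself. Let $z$ be a fixed point, given by Brouwer's theorem.

We claim that $\|x_j\|\le\varepsilon$ for all $j$. For $j=0$ this follows from \eqref{eq:theta}. If it holds up to $j$, then $\hat n_i=n_i$ for $i\le j$. Therefore
\[
Px_{j+1}=-\sum_{i>j}\cG_u^{j-i}P\hat n_i,\qquad
(1-P)x_{j+1}=\cG^{j+1}(1-P)x_0+\sum_{i\le j}\cG^{j-i}(1-P)n_i.
\]
By \eqref{eq:dich}, these have norms at most $\theta\varepsilon$ and $(\|\iota\|+\|1-P\|+1)\theta\varepsilon$. Now \eqref{eq:theta} proves the claim.

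By Lemma \ref{lem:boot}, the solution exists for $-e^{-s_0}\le t<0$, with $[\phi]\le\eta_0$ throughout. Hence \eqref{eq:small} gives
\[
|\log(\rho/\tilde\rho)|\le C(|t|+r^{1/\beta})^\kappa.
\]
We have $\tilde\rho\simeq(|t|+r^{1/\beta})^{-k}$ on the ball, and $\tilde\rho=\bar\rho$ for $r\le R/3$. Translating time by $T^*=e^{-s_0}$ gives all the assertions of the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.
\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, Smooth imploding solutions for 3D compressible fluids, arXiv:2208.09445.
\bibitem{BH} C. Burtea and B. Haspot, New effective pressure and existence of global strong solution for compressible Navier--Stokes equations with general viscosity coefficient in one dimension, arXiv:1902.02043.
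\bibitem{CLZ} G.-Q. Chen, L. Liu and S. Zhu, Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations, arXiv:2603.10141.
\bibitem{CZZ1} G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the multidimensional degenerate compressible Navier--Stokes equations with large initial data of spherical symmetry, preprint, 2025.
\bibitem{CZZ2} G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.
\bibitem{HL} X. Huang and B. Li, Sharp sign criterion for global existence and blow-up of strong solutions with arbitrarily large initial data in the 3D spherically symmetric compressible Navier--Stokes equations, arXiv:2609.11304.
\bibitem{HL2} X. Huang and B. Li, Global regularity for 3D large spherically symmetric degenerate compressible Navier--Stokes equations with superlinear BD viscosity and far-field vacuum, arXiv:2610.32062.
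\bibitem{HMZ} X. Huang, W. Meng and X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.
\bibitem{Hun} C. Hunter, On the collapse of an empty cavity in water, \emph{J. Fluid Mech.} 8 (1960), 241--263.
\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Lei} Q. Lei, Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, arXiv:2604.18306.
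\bibitem{LL} Q. Lei and Z. Liang, Finite-time vanishing of vacuum and large-time behavior of the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, arXiv:2609.37860.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid II: singularity formation, \emph{Ann. of Math.} 196 (2022), 779--889.
\bibitem{Nus} R. D. Nussbaum, The radius of the essential spectrum, \emph{Duke Math. J.} 37 (1970), 473--478.
\bibitem{Ray} Lord Rayleigh, On the pressure developed in a liquid during the collapse of a spherical cavity, \emph{Philos. Mag.} 34 (1917), 94--98.
\end{thebibliography}

\end{document}
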